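\documentclass[12pt]{article}
\usepackage[hyperfootnotes=false]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bn}{\bigskip\noindent}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\centerline{\Large\bf Collisions are Rare:}
\bigskip
\centerline{\Large\bf Complexity Growth with a Single Gate}
\bigskip\bigskip

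\begin{abstract}
Susskind's circuit graph is generated by one fixed two-qubit gate acting
on random pairings of $K$ qubits. We prove an entropy form of his
no-collision assumption for typical choices of the gate. At a small fixed
tolerance, a circuit of $T$ gates has entropy at least $(1-\gamma)T\log K$
and complexity at least $(1-\gamma)T$, where $\gamma>0$ is arbitrary.
This holds until $T$ is of order $4^K/\log K$, the order at which
collisions are forced.
\end{abstract}
\end{titlepage}

\tableofcontents

\section*{Preface}

In the first of his PiTP lectures\footnote{L.~Susskind, arXiv:1808.09941.}
Susskind studies a very simple random circuit. One two-qubit gate is chosen
once and for all. At every step the qubits are paired at random and the
gate acts on each pair. He assumes that different sequences of pairings
almost never arrive at the same unitary, to within a tolerance $\eps$,
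until the group runs out of room. From this he deduces that complexity
grows by one unit per gate, and that the entropy of the walk is $\log K$
times the complexity.

Linear growth has since been proved in several forms. The strongest results
use circuits whose gates are drawn from a continuum, and they find their
entropy in the continuous parameters of the gates. In Susskind's circuit
the pairings are the only source of entropy. To obtain his rate one has to
show that the final unitary remembers nearly all of them. That is what we
will do.

The idea is to vary the gate. The derivative of the circuit with respect to
its gate is a sum of nearly orthogonal terms, one for each place where the
gate acts, and the pairings can be read from this sum. Two nearby gates
therefore remember the pairings between them. If one gate forgets some of
the information, its neighbor must hold that information at a resolution
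fixed by the distance between the two. No gate has enough information to do
this at many resolutions, and so forgetful gates are rare.

\section{How Many Unitaries?}

Let $K$ be even and $N=2^K$. Logarithms are natural. On $N\times N$
complex matrices we use the real inner product
$$\la A,B\ra=\frac1N\,{\rm Re}\,\tr A^\dag B,\qquad \|A\|^2=\la A,A\ra .$$
The distance between unitaries is
$$\dist(U,V)=\min_\phi\|U-e^{i\phi}V\| .$$
This is the chord that corresponds to Susskind's inner-product angle. It is
at most the operator-norm distance, so our lower bounds hold for that
distance as well.

Fix $g\in SU(4)$. A \emph{pairing} $\pi$ is a division of the qubits into
$K/2$ ordered pairs. There are $d=K!/(K/2)!$ pairings, and each defines a
step $L(\pi)=\prod_{(i,j)\in\pi}g_{ij}$. A \emph{path} of depth $D$ is a
sequence $w=(\pi_1,\dots,\pi_D)$ of independent uniformly random pairings.
We write
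$$U_\tau=L(\pi_\tau)\cdots L(\pi_1),\qquad U_0=1,\qquad U=U_D .$$
The number of gates and the entropy of the path are
\be
T=\frac{KD}{2},\qquad H=D\log d,\qquad T\log(K/2)\le H\le T\log K .
\label{TH}
\ee
Probabilities refer to the path, with $g$ held fixed. Shannon entropy is
written $S(\cdot)$ and mutual information $I(\cdot\,;\cdot)$.

\bn
{\bf Definition:} The \emph{entropy at tolerance $\eps$}, written
$S_\eps(D)$, is the least entropy of a unitary $V=V(w)$ that satisfies
$\dist(U,V)\le\eps$ for every path.\footnote{This is the epsilon entropy of
Posner, Rodemich and Rumsey, Ann.\ Math.\ Statist.\ {\bf 38} (1967). It
plays the role of Susskind's auxiliary entropy.}

\bn
{\bf Definition:} Given a set of allowed two-qubit gates, the
\emph{complexity} $\CC_\eps(U)$ is the least number of them, acting on any
ordered pairs of the $K$ qubits, whose product is within distance $\eps$ of
$U$.

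\bn
The entropy $S_\eps(D)$ cannot decrease with $D$. Indeed, if we condition on
the last step and multiply $V$ by the inverse of that step, we get an
approximation to $U_{D-1}$, and conditioning does not increase the average
entropy. There are also two upper bounds. For $\eps\le1$,
\be
S_\eps(D)\le\min\left\{D\log d,\ \ 2\cdot4^K\log(3/\eps)\right\}.
\label{upper}
\ee
The first comes from $V=U$. The second holds because the unitaries lie in a
unit ball of real dimension $2N^2$, so they have an $\eps$-net with at most
$(3/\eps)^{2N^2}$ points.

If there were no collisions the first bound would be an equality. At fixed
tolerance the second bound makes this impossible beyond
$T\sim4^K/\log K$. Our main result is that the first bound is nearly
attained up to a constant multiple of that time.

\begin{theorem}\label{fixed}
For every $\gamma\in(0,1)$ there are positive constants $\eps$, $c$ and
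$K_0$ with the following property. Let $K\ge K_0$ be even and let
$T\le c\,4^K/\log K$. Then
\be
S_\eps(D)\ge(1-\gamma)\,D\log d
\label{main}
\ee
for all gates $g$ outside a set of Haar measure at most $\gamma$.
\end{theorem}

The excluded set may depend on $K$ and $D$. If the tolerance is allowed to
shrink like a power of $K$, one gate works for all sizes and depths
together.

\begin{theorem}\label{ae}
Almost every $g\in SU(4)$ has the following property. For every
$\gamma\in(0,1)$ and every sufficiently large even $K$, inequality
\eqref{main} holds with $\eps=K^{-3}$ at all depths with
$T\le c\,4^K/\log K$. The constant $c>0$ depends only on $\gamma$.
\end{theorem}

Some gates have to be excluded. A Clifford gate has $S_\eps=O(K^2)$ at
every depth.

In section \ref{second} we will see that \eqref{main} implies
$$\CC_\eps(U)\ge(1-2\sqrt\gamma)\,T$$
with probability at least $1-2\sqrt\gamma$, for any fixed finite set of
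allowed gates. When $g$ is allowed, the circuit itself gives
$\CC_\eps(U)\le T$. So the coefficient is the best possible.

\bn
Let us compare this with what is known. For Haar-random gates, Haferkamp,
Faist, Kothakonda, Eisert and Yunger Halpern [arXiv:2106.05305] proved
linear growth at zero tolerance. At constant tolerance, Chen, Haah,
Haferkamp, Liu, Metger and Tan [arXiv:2406.07478] obtained
$T/{\rm poly}(K)$ up to $T\sim2^{K/2}$. Baer and Haah [arXiv:2607.20919]
proved a constant spectral gap, which gives order $T/(K\log T)$. The closest
work is that of Zhi Li [arXiv:2609.17457], who obtained order $T/\log T$ for
all $T<4^K$. Li, Han, Li, Li and Liu [arXiv:2612.39543] obtained order $T$
at $T=2^{aK}$, $0<a<2$, for a specially designed ensemble of correlated
continuous gates.

For finite gate sets the known route is through spectral
gaps.\footnote{Gaps transfer to universal gate sets with algebraic entries
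by a theorem of Bourgain and Gamburd. Anshu, Balasubramanian, Haferkamp,
Harrow and Tan [arXiv:2609.01605] construct a finite set of depth-one
circuits with a constant gap.} A constant gap certifies a constant amount of
entropy per step. Theorem \ref{fixed} gives the full amount, about
$\frac K2\log K$ per step.

The papers on continuous gates allow arbitrary two-qubit gates in the
competing circuit, while Susskind allows a finite set. With their
convention our result gives order $T\log K/\log T$. This exceeds Zhi Li's
bound by a factor $\log K$, for a circuit with no continuous randomness in
its steps. His failure probability is exponentially small, and ours is not.

\section{Generic Gates}

We first need to know that a typical gate scrambles operators at a rate
independent of $K$. Only four moments are required.

Let $R(U)$ act by conjugation on each factor of a fourfold tensor product of
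matrix spaces. This is the representation
$U^{\otimes4}\otimes\bar U^{\otimes4}$. For a system of $b$ qubits, let
$P_b$ be the projector on the vectors invariant under $SU(2^b)$, and let
$M_b=\E_\pi R(L(\pi))$. The operator $M_b$ commutes with $P_b$ and is the
identity on its range. Define
$$\kappa(g)=1-\max_{b=6,8}\|M_b-P_b\|_{\rm op}.$$

\begin{lemma}\label{generic}
$\kappa(g)>0$ for almost every $g$.
\end{lemma}

\begin{proof}
Fix $b\in\{6,8\}$. The norm $\|M_b-P_b\|_{\rm op}$ is at most one, and it
equals one exactly when $\det[1-(M_b-P_b)^\dag(M_b-P_b)]=0$. The determinant
is real analytic on the connected group $SU(4)$. It is enough to find one
gate where it does not vanish.

Try $g=e^{ith}$, where in terms of Pauli matrices
$$h=Z\otimes1+k,\qquad k=X\otimes X+X\otimes Z+Z\otimes X .$$
Put $h_\pi=\sum_{(i,j)\in\pi}h_{ij}$. Suppose the norm is one for every $t$.
An average of unit vectors has length one only if they coincide. So there is
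a unit vector $f_t$, orthogonal to the invariants, for which
$R(e^{ith_\pi})f_t$ is independent of $\pi$. Take differences, divide by $t$,
and let $t\to0$ along a subsequence. We get a unit vector orthogonal to the
invariants and annihilated by the Lie algebra generated by the differences
$h_\pi-h_{\pi'}$. This is a contradiction if that algebra is all of
$su(2^b)$, which we now check. We drop factors of $i$.

The algebra is symmetric under relabeling the qubits. Reversing one pair
gives $Z_i-Z_j$. Replacing $(1,2),(3,4)$ by $(1,3),(2,4)$, and subtracting
$Z_3-Z_2$, gives
$$k_{12}+k_{34}-k_{13}-k_{24}.$$
On operators that do not involve qubit 5, commuting with $Z_i-Z_5$ is the
same as commuting with $Z_i$. Commuting the last expression with $Z_1$ gives
$$A=Y_1(X_2+Z_2-X_3-Z_3).$$
Then, up to nonzero factors,
$$[Z_2,A]=Y_1Y_2,\quad [Z_1,Y_1Y_2]=X_1Y_2,\quad [X_1Y_2,Y_1Y_2]=Z_1,\quad
[Y_1Y_2,A]=X_2-Z_2 .$$
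So the algebra contains every $Z_i$, $X_i$ and $Y_iY_j$. These generate
$su(2^b)$.
\end{proof}

To go from six or eight qubits to $K$ qubits we use a theorem of Brand\~ao,
Harrow and Horodecki [arXiv:1208.0692].\footnote{Comparing a fixed gate set
with Haar-random gates is a standard method. See Harrow and Low,
arXiv:0802.1919, and Yada, Suzuki, Mitsuhashi and Yoshioka,
arXiv:2504.07390.} Let $P_{\rm odd}$ be the average of $R$ over independent
Haar gates on the pairs $(1,2),(3,4),\dots$. Define $P_{\rm even}$ in the
same way for $(2,3),(4,5),\dots,(K-2,K-1)$. Their theorem on parallel random
circuits, for the fourth moment, gives an absolute constant $c_0>0$ with
\be
\left\|\tfrac12(P_{\rm odd}+P_{\rm even})-P_K\right\|_{\rm op}\le1-c_0 .
\label{BHH}
\ee

Let $\hh$ be the space of traceless Hermitian matrices.

\begin{lemma}\label{mixing}
Let $\kappa(g)\ge\kappa_0>0$, let $K\ge12$, and put
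$\lambda=\sqrt{1-c_0\kappa_0}$. For unit vectors $y,z\in\hh$ with
$\|z\|_{\rm op}\le\sqrt2$, and every $k\ge0$,
\be
\left|\E\la z,U_kyU_k^\dag\ra^2-\frac1{N^2-1}\right|\le\lambda^k,
\qquad
\E\la z,U_kyU_k^\dag\ra^4\le\frac{C_0}{N^4}+\lambda^k ,
\label{moments}
\ee
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $P_\pi$ be the projector obtained by averaging $R$ over Haar gates on
the pairs of $\pi$. Adding the pair $(K,1)$ can only decrease
$P_{\rm even}$. Averaging \eqref{BHH} over relabelings of the qubits
therefore gives $\E_\pi P_\pi\le1-c_0$ on the orthogonal complement of the
invariants.

Write $K$ as a sum of sixes and eights. A uniform pairing can be chosen by
dividing the qubits at random into blocks $\Gamma$ of these sizes, and then
pairing uniformly within each block. Thus
$M_K=\E\bigotimes_\Gamma M_\Gamma$. With $a=(1-\kappa_0)^2$ we have
$M_\Gamma^\dag M_\Gamma\le P_\Gamma+a(1-P_\Gamma)$, and so
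$$\bigotimes_\Gamma M_\Gamma^\dag M_\Gamma\ \le\
a+(1-a)\bigotimes_\Gamma P_\Gamma\ \le\ a+(1-a)P_\pi$$
for every $\pi$ whose pairs lie inside the blocks. By convexity, a unit
vector $f$ orthogonal to the invariants satisfies
$\|M_Kf\|^2\le a+(1-a)(1-c_0)\le\lambda^2$. Hence
$\|M_K^k-P_K\|_{\rm op}\le\lambda^k$.

Apply this to $y\otimes y\otimes1\otimes1$ and to $y^{\otimes4}$. The two
moments in \eqref{moments} are then within $\lambda^k$ of their Haar values.
The second Haar moment is $1/(N^2-1)$, since the adjoint representation is
irreducible.

For the fourth we use concentration on $SU(N)$. A function that is
$L$-Lipschitz for the unnormalized Hilbert--Schmidt norm deviates from its
mean by $u$ with probability at most $2e^{-c'Nu^2/L^2}$, with $c'$
absolute.\footnote{E.~Meckes, \emph{The Random Matrix Theory of the Classical
Compact Groups}, Theorem 5.17.} The function $\la z,UyU^\dag\ra$ has mean
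zero and $L^2\le8/N$. Its fourth moment is therefore at most $C_0/N^4$.
\end{proof}

\section{Varying the Gate}

Now replace $g$, everywhere in the circuit, by
\be
g'=g\,e^{i\eta x},\qquad x=\frac{X\otimes Y-Y\otimes X}{\sqrt2},
\label{gprime}
\ee
keeping the same path. Call the resulting unitary $U'$. The operator $x$ has
$\|x\|=1$ and $\|x\|_{\rm op}=\sqrt2$. It was chosen because it changes sign
when its two qubits are exchanged.

For $i<j$ define
$$x_{ij}(\tau)=U_{\tau-1}^\dag\,x_{ij}\,U_{\tau-1}.$$
At each time $\tau$ these are orthonormal vectors in $\hh$, and they are
determined by the earlier steps. Let $\zeta_{ij}(\tau)$ be $+1$ if
$(i,j)\in\pi_\tau$, $-1$ if $(j,i)\in\pi_\tau$, and zero otherwise. Put
\be
v_\tau=\sum_{i<j}\zeta_{ij}(\tau)\,x_{ij}(\tau),\qquad
v=\sum_{\tau=1}^Dv_\tau .
\label{v}
\ee
Given the earlier steps and the unordered pairs of $\pi_\tau$, the nonzero
$\zeta_{ij}(\tau)$ are independent fair signs. So $v$ is a martingale sum of
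$T$ unit vectors, and the natural measure of the change in the gate is
$$\delta=|\eta|\sqrt T .$$

\begin{lemma}\label{linear}
For every $g$ and every $\delta\le1$,
$$\E\|U'-U\|^2\le4\delta^2,\qquad
\E\|U^\dag U'-1-i\eta v\|^2\le16\delta^4 .$$
\end{lemma}

\begin{proof}
At each step reveal the unordered pairs first, and then their orientations
one at a time. Let $\xi_1,\dots,\xi_T$ be the nonzero terms of \eqref{v} in
this order. Then $U^\dag U'=A_T$, where $A_0=1$ and
$A_a=e^{i\eta\xi_a}A_{a-1}$. Since
$\|e^{i\eta\xi_a}-1-i\eta\xi_a\|_{\rm op}\le\eta^2$,
$$A_a-1=i\eta\sum_{b\le a}\xi_bA_{b-1}+E_a,\qquad\|E_a\|\le\delta^2 .$$
The sign of $\xi_b$ is independent of everything revealed before it. The
terms of the sum are thus martingale differences of norm one, and
$(\E\|A_a-1\|^2)^{1/2}\le\delta+\delta^2\le2\delta$. This is the first claim.

Next, $A_T-1-i\eta v=i\eta\sum_b\xi_b(A_{b-1}-1)+E_T$. These terms are again
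martingale differences, each of root mean square norm at most
$2\sqrt2\,\delta$. The total has root mean square norm at most
$(2\sqrt2+1)\delta^2\le4\delta^2$.
\end{proof}

\subsection{Overlaps are Small}

A gate that acts on the pair $ij$ at time $\tau$ contributes $\pm1$ to the
overlap of $v$ with $x_{ij}(\tau)$. We need to know that the later gates
seldom imitate this signal.\footnote{Near orthogonality of such tangent
vectors is also the mechanism in Zhi Li's proof. There each random gate has
its own parameter to vary. Here one parameter is shared by all the gates.}
Write $(u)_+=\max(u,0)$.

\begin{lemma}\label{tail}
Let $0<t<1$ and $\kappa(g)\ge\kappa_0>0$. Suppose that
\be
T\le\frac{t^2}{32}\,\frac{4^K}{\log K}
\label{range}
\ee
and that $K$ is large in terms of $t$ and $\kappa_0$. Then every fixed unit
vector $y\in\hh$ satisfies
$$\E\big(|\la y,v\ra|-t\big)_+\le\frac{(\log K)^3}{K}.$$
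\end{lemma}

\begin{proof}
Put $\ell=\lceil(\log K)^2\rceil$, so that $\lambda^\ell$ is smaller than
any inverse power of $K$ when $K$ is large. Write $\la y,v\ra=b_1+b_2$,
where $b_1$ comes from the steps $\sigma\le\ell$ and $b_2$ from the rest.
Let $\CF_\sigma$ denote the first $\sigma$ steps, and define
$$q_\sigma=\sum_{i<j}|\zeta_{ij}(\sigma)|\,\la y,x_{ij}(\sigma)\ra^2 .$$

A given unordered pair occurs in a step with probability $1/(K-1)$. By
Bessel's inequality $\E q_\sigma\le1/(K-1)$, so $\E b_1^2\le\ell/(K-1)$.
Since $(u-t/2)_+\le u^2/(2t)$,
\be
\E(|b_1|-t/2)_+\le\frac{\ell}{2t(K-1)} .
\label{near}
\ee

For the later steps put $Q=\sum_{\sigma>\ell}q_\sigma$ and
$Q_0=t^2/(16\log K)$. Lemma \ref{mixing} gives, for $\sigma'>\sigma\ge0$,
$$\left|\E[q_{\sigma'}|\CF_\sigma]-\frac{K/2}{N^2-1}\right|
\le\frac K2\lambda^{\sigma'-\sigma-1},\qquad
\E q_{\sigma'}^2\le\frac{K^2}4
\left(\frac{C_0}{N^4}+\lambda^{\sigma'-1}\right).$$
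The first inequality with $\sigma=0$, together with \eqref{range}, gives
$\E Q\le\frac34Q_0$.

To bound the variance of $Q$, use the second inequality for times at most
$\ell$ apart. For times further apart the first inequality bounds the
covariance of $q_\sigma$ and $q_{\sigma'}$ by
$K\lambda^{\sigma'-\sigma-1}\E q_\sigma$. Altogether
$$\Var Q\le(2\ell+1)K^2
\left(\frac{C_0D}{N^4}+\frac{\lambda^\ell}{1-\lambda}\right)
+\frac{2K\lambda^\ell}{1-\lambda}\,\E Q .$$
As $D\le N^2$, this is smaller than any inverse power of $K$. By Chebyshev's
inequality $\Prob(Q>Q_0)\le K^{-2}$.

Averaging over the signs one step at a time, and using
$\cosh u\le e^{u^2/2}$, gives $\E\exp(ab_2-a^2Q/2)\le1$ for every real $a$.
Take $a=\pm t/(2Q_0)$. Markov's inequality yields
$$\Prob(|b_2|>t/2)\le2e^{-t^2/(8Q_0)}+\Prob(Q>Q_0)\le3K^{-2}.$$
Finally $\E b_2^2=\E Q\le1$, so Cauchy--Schwarz gives
$\E(|b_2|-t/2)_+\le\sqrt3/K$. Add this to \eqref{near}.
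\end{proof}

This is the only place where the depth is restricted. The overlap has
variance about $T/4^K$, and it must stay below $t$ except with an inverse
polynomial probability. That is the origin of the scale $4^K/\log K$.

\section{Reading the Circuit}

Suppose we are handed an approximation $\hat v$ to $v$. Its error may depend
on the whole path in any way at all. How much do we learn about the path?

\begin{lemma}\label{read}
Assume the hypotheses of lemma \ref{tail}. Let $\hat v$ be any random matrix
with $\E\|\hat v-v\|^2\le\beta T$, where $\beta\le1$. Then
$$S(w\,|\,\hat v)\le\big(\beta+4t+o(1)\big)H ,$$
where $o(1)$ depends only on $K$ and tends to zero.
\end{lemma}

\begin{proof}
We use the innovations method of filtering theory. Let $\CG_\tau$ be the
information in $\hat v,\pi_1,\dots,\pi_\tau$. Define
$$p_{ij}(\tau)=\E\big[\,|\zeta_{ij}(\tau)|\ \big|\ \CG_{\tau-1}\big],\qquad
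\mu_{ij}(\tau)=\E\big[\zeta_{ij}(\tau)\ \big|\ \CG_{\tau-1}\big].$$
Then $|\mu_{ij}|\le p_{ij}$ and $\sum_{i<j}p_{ij}=K/2$. Put
$u=e^{-\sqrt{\log K}}$, and call a pair \emph{unlikely} at time $\tau$ if
$p_{ij}(\tau)\le u$. The expected number of gates that act on unlikely pairs
is
$$m=\E\sum_\tau\sum_{\rm unlikely}p_{ij}(\tau).$$
We first show that $m$ is small.

Consider
$$\phi_\tau=\sum_{\rm unlikely}
\big(\zeta_{ij}(\tau)-\mu_{ij}(\tau)\big)\,x_{ij}(\tau),
\qquad\Phi=\sum_\tau\phi_\tau .$$
The $\phi_\tau$ are martingale differences for the filtration $\CG$. It
follows that $\E\la\Phi,\hat v\ra=0$, and that
$\E\la\phi_\tau,v_\sigma\ra=0$ for $\sigma<\tau$. By orthonormality
$$\E\la\phi_\tau,v_\tau\ra=\E\|\phi_\tau\|^2
=\E\sum_{\rm unlikely}(p_{ij}-\mu_{ij}^2).$$
Writing $v_{>\tau}=\sum_{\sigma>\tau}v_\sigma$, we obtain
\be
(1-u)m\ \le\ \E\|\Phi\|^2
=\E\la\Phi,v-\hat v\ra-\sum_\tau\E\la\phi_\tau,v_{>\tau}\ra .
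\label{innov}
\ee

To estimate the last sum, fix $\tau$ and put
$r_{ij}=(|\la x_{ij}(\tau),v_{>\tau}\ra|-t)_+$. The matrix
$U_\tau v_{>\tau}U_\tau^\dag$ is the sum \eqref{v} for the remaining circuit,
which is independent of $\CF_\tau$. Lemma \ref{tail} therefore gives
$\E[r_{ij}|\CF_\tau]\le(\log K)^3/K$. Here we condition only on the first
$\tau$ steps, and not on $\hat v$. The dependence on $\hat v$ is removed by
the pointwise bound
$$|\la\phi_\tau,v_{>\tau}\ra|
\le\sum_{\rm unlikely}(|\zeta_{ij}|+p_{ij})(t+r_{ij})
\le Kt+\sum_{i<j}|\zeta_{ij}|\,r_{ij}+u\sum_{i<j}r_{ij}.$$
The expectation of the right side is at most
$$\frac K2\left(2t+\frac{(\log K)^3}{K}+u(\log K)^3\right)
=\frac K2\big(2t+o(1)\big).$$
Also $\E\la\Phi,v-\hat v\ra\le\frac12(\E\|\Phi\|^2+\beta T)$. Substituting
in \eqref{innov} gives
\be
m\le\big(\beta+4t+o(1)\big)T .
\label{m}
\ee

Now we count entropy. The pairing $\pi_\tau$ is determined by the
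$\zeta_{ij}(\tau)$. Given $\CG_{\tau-1}$, each of these has entropy at most
$p\log(2e/p)$, with $p=p_{ij}(\tau)$. For an unlikely pair we use
$$p\log\frac{2e}p=p\log(2eK)+p\log\frac1{Kp}\le p\log(2eK)+\frac1{eK}.$$
For any other pair we use $p\log(2e/p)\le p\log(2e/u)$. The chain rule gives
$$S(w|\hat v)\le m\log(2eK)+T\big(1+\log(2e/u)\big).$$
Since $\log(1/u)=\sqrt{\log K}$, the lemma follows from \eqref{m} and
\eqref{TH}.
\end{proof}

In words:

\bn
\emph{A rough knowledge of the derivative of the circuit determines all but
a small fraction of the entropy of the path.}

\section{Two Gates}

We want information about $U$ itself rather than its derivative. To separate
the information by resolution, we look at $U$ through noise. Let $\Xi$ be an
independent standard Gaussian vector in the real Euclidean space of
matrices, and define
$$W=\sqrt s\,U+\Xi,\qquad I_g(s)=I(w;W).$$
We call $s$ the strength of the observation. The function $I_g(s)$ lies
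between $0$ and $H$ and is continuous in $g$. We need three standard facts.

\begin{enumerate}
\item If $\Xi$ is independent of $(w,B)$, then for any function $f$
\be
I(w;W\,|\,B)\le\frac s2\,\E\|U-f(B)\|^2 .
\label{G1}
\ee
The right side is the average relative entropy between unit Gaussians
centered at $\sqrt s\,U$ and $\sqrt s f(B)$. Replacing the second Gaussian
by the law of $W$ given $B$ can only reduce it, and gives the left side.

\item Rescaling $W$ and adding independent noise produces an observation
$W_0$ of any strength $s_0<s$. So $I_g$ is nondecreasing, and
$I(w;W|W_0)=I_g(s)-I_g(s_0)$.

\item Let $\hat U=\E[U|W]$. The formula of Guo, Shamai and
Verd\'u\footnote{IEEE Trans.\ Inform.\ Theory {\bf 51}, 1261 (2005).} states
that $dI_g/ds=\frac12\E\|U-\hat U\|^2$. The right side is nonincreasing in
$s$, so
\be
\E\|U-\hat U\|^2\le\frac{2H}s .
\label{G3}
\ee
\end{enumerate}

Fix a small loss $\alpha\in(0,1/4)$, and set
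\be
\Lambda=\frac{100}\alpha,\qquad\delta_0=\sqrt{\frac\alpha{128}},\qquad
t=\frac\alpha{16},\qquad c=\frac{t^2}{32}.
\label{constants}
\ee
For the rest of this section and the next, $T\le c\,4^K/\log K$, and $K$ is
large in terms of $\alpha$ and $\kappa_0$.

\begin{lemma}\label{two}
Let $\kappa(g)\ge\kappa_0$. Let $g'=ge^{i\eta x}$, with
$0<\delta=|\eta|\sqrt T\le\delta_0$. Then
\be
I_g\!\left(\frac{\Lambda H}{\delta^2}\right)
+\left[I_{g'}\!\left(\frac{\Lambda H}{\delta^2}\right)
-I_{g'}\!\left(\frac H{\Lambda\delta^2}\right)\right]\ \ge\ (1-\alpha)H .
\label{twogates}
\ee
\end{lemma}

\begin{proof}
Put $s=\Lambda H/\delta^2$ and $s_0=H/(\Lambda\delta^2)$. Let $W$ and $W'$ be
observations of $U$ and $U'$ of strength $s$, with independent noises. Let
$\hat U=\E[U|W]$ and $\hat U'=\E[U'|W']$. By \eqref{G3} each has root mean
square error at most $r=\delta\sqrt{2/\Lambda}$.

Both estimates are averages of unitaries, so they have operator norm at most
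one. Hence
$\|\hat U^\dag\hat U'-U^\dag U'\|\le\|\hat U-U\|+\|\hat U'-U'\|$. By lemma
\ref{linear}, the matrix $\hat v=(\hat U^\dag\hat U'-1)/(i\eta)$ satisfies
$$\E\|\hat v-v\|^2\le\frac{(2r+4\delta^2)^2}{\eta^2}
\le\left(\frac{16}\Lambda+32\delta^2\right)T .$$
It is a function of $W$ and $W'$, so lemma \ref{read} gives
\be
I(w;W,W')\ge\left(1-\frac{16}\Lambda-32\delta^2-4t-o(1)\right)H .
\label{joint}
\ee

Now weaken $W'$ to an observation $W_0'$ of strength $s_0$. The chain rule
says
$$I(w;W,W')=I_g(s)+I(w;W_0'\,|\,W)+I(w;W'\,|\,W,W_0').$$
The middle term is small because $\hat U$ is already a good estimate of
$U'$. By \eqref{G1} and lemma \ref{linear},
$$I(w;W_0'|W)\le\frac{s_0}2\,\E\|U'-\hat U\|^2
\le\frac{s_0}2(2\delta+r)^2\le\frac{9H}{2\Lambda}.$$
For the last term, $W$ is independent of $(W',W_0')$ given $w$. Therefore
$$I(w;W'|W,W_0')\le I(w,W;W'|W_0')=I(w;W'|W_0')=I_{g'}(s)-I_{g'}(s_0).$$
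Compare with \eqref{joint}. With the constants \eqref{constants}, the total
loss is
$$\frac{41}{2\Lambda}+32\delta^2+4t+o(1)\le\alpha .\qedhere$$
\end{proof}

The bracket in \eqref{twogates} is the information that $g'$ reveals in one
window of strengths. So the lemma says:

\bn
\emph{Whatever $g$ forgets, a gate at distance $\delta/\sqrt T$ must reveal
at a resolution comparable to $\delta$.}

\section{Bad Gates are Rare}

A gate has only $H$ units of information to spread over all its windows. We
now use this to bound the set of gates that forget.\footnote{Varying a
parameter and following entropy from scale to scale are familiar from the
theory of Bernoulli convolutions. See Solomyak, Ann.\ Math.\ {\bf 142}
(1995), and Hochman, arXiv:1212.1873. Meng Wu, arXiv:2503.21923, uses a
repulsion between exceptional parameters in that setting. We borrow these
ideas but use none of the theorems.}

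\begin{lemma}\label{rare}
There is a constant $C$, depending only on $\alpha$, with the following
property. For $2^{-K}\le\eps\le1$, the gates with $\kappa(g)\ge\kappa_0$ and
$S_\eps(D)<(1-4\alpha)H$ lie in a set of Haar measure at most $C\eps$.
\end{lemma}

\begin{proof}
First we relate $S_\eps$ to $I_g$. Take $V$ of least entropy in the
definition of $S_\eps$. Multiply it by the best of $\lfloor5/\eps\rfloor$
equally spaced phases, to get $\tilde V$ with $\|U-\tilde V\|\le2\eps$. By
\eqref{G1},
$$I_g(s)\le S(\tilde V)+I(w;W|\tilde V)
\le S_\eps(D)+\log(5/\eps)+2s\eps^2 .$$
Put $s_*=\alpha H/(2\eps^2)$. For large $K$ we have
$\log(5/\eps)\le\alpha H$, and so $I_g(s_*)\le S_\eps(D)+2\alpha H$. Call $g$
\emph{bad} if
$$\kappa(g)\ge\kappa_0\qquad\text{and}\qquad I_g(s_*)<(1-2\alpha)H .$$
It is enough to bound the measure of the bad gates.

Fix $g_0$ and consider the arc $g(\theta)=g_0e^{i\theta x/\sqrt T}$, with
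$0\le\theta\le\delta_0$. Let $\mathcal B$ be the set of $\theta$ for which
$g(\theta)$ is bad. Put $\delta_1=\eps\sqrt{2\Lambda/\alpha}$, so that
$\Lambda H/\delta^2\le s_*$ whenever $\delta\ge\delta_1$.

Suppose $\theta'$ is at distance $\delta\ge\delta_1$ from a point of
$\mathcal B$. By lemma \ref{two}, $I_{g(\theta')}$ rises by more than
$\alpha H$ across the window
$$\left[\frac H{\Lambda\delta^2},\ \frac{\Lambda H}{\delta^2}\right].$$
Two such windows do not overlap if their values of $\delta$ differ by a
factor of at least $\Lambda$. The total rise is at most $H$. With
$J=\lceil1/\alpha\rceil$, we conclude:

\medskip\noindent
\emph{No point of the arc has points of $\mathcal B$ at $J$ distances, all at
least $\delta_1$, with successive ratios at least $\Lambda$.}
\medskip

Now subdivide $\mathcal B$. Whenever a piece has diameter $\Delta>3\delta_1$,
cut it into at most $\lceil3\Lambda\rceil$ pieces of diameter at most
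$\Delta/(3\Lambda)$. Every point of the piece being cut has another point of
that piece at a distance between $\Delta/3$ and $\Delta$. For a given point,
the distances produced by successive cuts exceed $\delta_1$ and fall by a
factor of at least $\Lambda$ each time. So no point takes part in $J$ cuts.

We end with at most $\lceil3\Lambda\rceil^J$ pieces, each of diameter at most
$3\delta_1$. The fraction of the arc occupied by $\mathcal B$ is at most
$$3\lceil3\Lambda\rceil^J\,\delta_1/\delta_0=C\eps .$$
Finally average over a Haar-random $g_0$. For each $\theta$ the gate
$g(\theta)$ is Haar distributed, so the bad gates have measure at most
$C\eps$.
\end{proof}

\begin{proof}[Proof of theorem \ref{fixed}]
Take $\alpha=\gamma/5$. By lemma \ref{generic} we can choose $\kappa_0>0$ so
that the gates with $\kappa(g)<\kappa_0$ have measure at most $\gamma/2$.
Apply lemma \ref{rare} with $\eps=\min\{1,\gamma/(2C)\}$.
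\end{proof}

\begin{proof}[Proof of theorem \ref{ae}]
Take $\alpha=\gamma/5$ and fix $\kappa_0>0$. Apply lemma \ref{rare} with
$\eps=K^{-3}$ at each depth $D_j=\lceil(1+\alpha)^j\rceil$, $j\ge0$, in the
allowed range. There are $O(K/\alpha)$ such depths, so the excluded gates
have total measure $O(K^{-2})$. This is summable over $K$. By the
Borel--Cantelli lemma, almost every gate with $\kappa(g)\ge\kappa_0$ is
excluded for only finitely many $K$.

Every allowed depth $D$ has some $D_j$ between $D/(1+\alpha)$ and $D$. Since
entropy does not decrease with depth,
$$S_\eps(D)\ge S_\eps(D_j)\ge(1-4\alpha)D_j\log d\ge(1-\gamma)D\log d .$$
Let $\kappa_0$ and $\gamma$ run through sequences tending to zero, and use
lemma \ref{generic}.
\end{proof}

\section{Collisions and the Second Law}\label{second}

It remains to translate entropy into collisions and complexity. For this we
need to count short circuits. Suppose $q$ two-qubit gates are allowed. The
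obvious count gives about $K^2$ choices per gate, but many of those choices
only reorder gates that commute. The correct count has one power of $K$.

Arrange a circuit of $n$ gates in steps, with each gate as early as it can
go.\footnote{This is the Cartier--Foata normal form.} Every gate after the
first step shares a qubit with a gate of the preceding step. Choose such a
qubit as its anchor, and choose either qubit for a gate in the first step.
The anchors of the first step are specified by $K$ bits. The anchors of each
following step are specified by two bits for each gate of the step before.
Given its anchor, a gate has at most $2qK$ choices of partner, orientation
and type. There are thus at most $2^K(8qK)^n$ products of $n$ gates, and at
most
\be
2^{K+1}(8qK)^n
\label{count}
\ee
products of $n$ gates or fewer.

\begin{theorem}\label{complexity}
Let $0<\gamma<1/4$ and $0<\eps\le1$. Suppose that \eqref{main} holds, and
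that $K$ is large in terms of $\gamma$ and $q$. Each of the following then
has probability at least $1-2\sqrt\gamma$.
\begin{enumerate}
\item At most $d^{\sqrt\gamma D}$ of the $d^D$ paths end within $\eps/2$ of
$U$.
\item For any given set of $q$ allowed gates,
$\CC_\eps(U)\ge(1-2\sqrt\gamma)\,T$.
\item If all two-qubit gates are allowed,
$\CC_{\eps/2}(U)\ge c_1T\log K/\log(T/\eps)$, where $c_1>0$ is absolute.
\end{enumerate}
The last two bounds also hold for $U_{D'}$ at each later depth $D'>D$, with
the same value $T=KD/2$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be any set of at most $e^{(1-\sqrt\gamma)H}$ unitaries, and
let $p$ be the probability that $U$ is within $\eps$ of $\mathcal V$. Take
$V$ to be a nearest point of $\mathcal V$ when this happens, and $V=U$
otherwise. Then
$$(1-\gamma)H\le S(V)\le\log2+p(1-\sqrt\gamma)H+(1-p)H .$$
For large $K$ this gives $p\le2\sqrt\gamma$. The same bound holds for
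$U_{D'}$: condition on the steps after $D$ and multiply $\mathcal V$ by the
inverse of their product. We now make three choices of $\mathcal V$.

For the first claim, consider the endpoints of the paths that violate it.
Let $\mathcal V$ be a maximal subset with mutual distances greater than
$\eps$. The balls of radius $\eps/2$ about its points are disjoint, and each
receives more than $d^{\sqrt\gamma D}$ paths. So
$|\mathcal V|\le d^{(1-\sqrt\gamma)D}$. By maximality, every violating path
ends within $\eps$ of $\mathcal V$.

For the second claim, let $\mathcal V$ consist of the products of at most
$(1-2\sqrt\gamma)T$ allowed gates. By \eqref{count} and \eqref{TH} it is
small enough when $K$ is large.

For the third, take an operator-norm net of $U(4)$ with spacing $\eps/(2T)$.
It has $O(T/\eps)^{16}$ elements. Rounding every gate of a circuit of at most
$T$ gates to this net moves its product by at most $\eps/2$. Let
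$\mathcal V$ consist of the products of at most $c_1T\log K/\log(T/\eps)$
gates from the net. Since $T\ge K/2$, the count \eqref{count} is at most
$e^{H/2}$ when $c_1$ is a small enough constant.
\end{proof}

Let us collect what has been proved about the circuit graph, for the gates
and tolerances of theorems \ref{fixed} and \ref{ae}.

\begin{enumerate}
\item Up to $T\sim4^K/\log K$, the entropy grows at the rate $\log d$ of the
tree, to within an arbitrarily small fraction.
\item In the same range, complexity grows by one unit per gate, to within an
arbitrarily small fraction, for any fixed finite gate set containing $g$.
\item Consequently Susskind's relation
$$S_\eps\approx\log K\cdot\E\,\CC_\eps$$
holds, with relative error $O(\sqrt\gamma)$.
\item At fixed tolerance the range is optimal up to a constant factor. If $g$
satisfies \eqref{main} at the last allowed depth, then monotonicity and
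\eqref{upper} keep its entropy of order $4^K$ ever after. At each later time
its complexity is at least of order $4^K/\log K$, with probability at least
$1-2\sqrt\gamma$.
\end{enumerate}

Susskind allowed for short loops to be either absent or rare, and only the
second can be true. Divide the qubits into two groups. Let $A,A'$ be steps on
the first group and $B,B'$ steps on the second. Then
$$(A\otimes B)(A'\otimes B)^{-1}(A'\otimes B')(A\otimes B')^{-1}=1 ,$$
which is a loop of length four for any gate. Our theorems show that all
loops together, exact or approximate, cost only a small fraction of the
entropy.

Some questions are left open. We have not exhibited a particular good gate,
and at constant tolerance we have not shown that one gate is good for all
sizes and depths at once. We have not located the constant in the saturation
time. Nor have we proved that the circuit graph is an expander; the argument
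reaches the growth rate of the tree using a spectral gap for only four
moments.

\end{document}
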